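\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\newcommand{\tm}{\overline{\mu}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title[Optimal drifts for an arbitrary target]{Optimal drifts in the diffusive search for an arbitrarily distributed target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A diffusion with generator $\frac D2\Delta+b\cdot\nabla$ starts at the origin and looks for a target with law $\mu$. We seek the drift $b$ that minimizes the mean search time. On the line, Pinsky found the optimal time under a balance condition on $\mu$. We find it for every $\mu$, which settles both of his open problems. The optimal searcher is unique, and it is skew at the origin exactly when the balance condition fails.

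In dimension $d\ge2$ the target is a ball of radius $\ep$, and the problem degenerates if the drift is unrestricted. For radial drifts, which may depend arbitrarily on $\ep$, we find the exact leading term of the optimal time as $\ep\to0$, for every $\mu$ for which this time is finite. We also identify the limiting invariant measure of all nearly optimal searchers.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Brownian motion on the line needs an infinite mean time to reach a given point. One remedy is to reset the motion at random times \cite{EM}, and another is to confine it with a drift; the two are compared in \cite{EMM}. If the point is random, one can ask which drift is best. This question was raised independently by Ku\'smierz, Bier and Gudowska-Nowak \cite{KBG} and by Pinsky \cite{P}, whose setting we adopt.

Write the law of the target as $\mu=(1-p)\mu_-+p\mu_+$, where $0<p<1$ and $\mu_-,\mu_+$ are probability measures on $(-\infty,0)$ and $(0,\infty)$. (An atom at the origin would only multiply all search times by a constant.) Let $A_-<0<A_+$ be the infimum and supremum of the support of $\mu$, and put
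\begin{gather*}
\tm_-(x)=\mu_-((-\infty,x)),\qquad \tm_+(x)=\mu_+((x,\infty)),\\
I_-=\int_{-\infty}^0\tm_-^{1/2}dx,\qquad I_+=\int_0^\infty\tm_+^{1/2}dx .
\end{gather*}
The searcher has generator $\frac D2\frac{d^2}{dx^2}+b\frac d{dx}$ on $(A_-,A_+)$ and is reflected at any endpoint that it can reach. The class $\mathcal D_\mu$ of admissible drifts consists of the piecewise continuous, locally bounded $b$ that are bounded near any endpoint carrying an atom of $\mu$, and for which $\exp(\frac2D\int_0^xb)$ is integrable. Normalizing this function gives the invariant density $f$. With $T_a$ the hitting time of $a$, the quantity to be minimized is
\[
J(b)=\int_\R(E_0^{(b)}T_a)\,\mu(da).
\]

Pinsky showed that $J\equiv\infty$ if $I_-$ and $I_+$ are both infinite. When both are finite, he calculated $\inf J$ under the \emph{square root balance condition}
\begin{equation}\label{bal}
\frac{I_+}{I_-}=\frac{(1-p)\log(1-p)}{p\log p}.
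\end{equation}
Without \eqref{bal} he proved a strict upper bound and showed that no admissible drift is optimal. His Open Problem 1 asks for the infimum when \eqref{bal} fails. His Open Problem 2 asks whether it is infinite when just one of $I_\pm$ is.

To describe the optimal searcher we need a larger class. Let $\mathcal F_\mu$ be the set of probability densities $f$ on $(A_-,A_+)$ such that $f$ and $1/f$ are locally bounded. To each $f$ corresponds the diffusion $\frac D{2f}\frac d{dx}(f\frac d{dx})$, defined by its scale and speed, and we write $J(f)$ for its mean search time. If $f$ is the invariant density of $b\in\mathcal D_\mu$, then $J(f)=J(b)$.

\begin{theorem}\label{T1}
\noindent i. If at least one of $I_-,I_+$ is infinite, then $J(f)=\infty$ for all $f\in\mathcal F_\mu$. In particular, $J(b)=\infty$ for all $b\in\mathcal D_\mu$.

\noindent ii. If both are finite, then
\begin{equation}\label{value}
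\inf_{b\in\mathcal D_\mu}J(b)=\min_{f\in\mathcal F_\mu}J(f)=\frac2D\min_{0<q<1}\Big(\frac{(1-p)I_-^2}{|\log q|}+\frac{p\,I_+^2}{|\log(1-q)|}\Big).
\end{equation}
The last minimum is attained only at the unique root $q_*$ of
\begin{equation}\label{root}
\frac{(1-q)\log^2(1-q)}{q\log^2q}=\frac{p\,I_+^2}{(1-p)I_-^2}.
\end{equation}

\noindent iii. In case (ii), the only minimizer in $\mathcal F_\mu$ is $f_*=F_*'$, where
\[
F_*(x)=\begin{cases}1-\exp\big(-\frac{|\log q_*|}{I_-}\int_{-\infty}^x\tm_-^{1/2}\big),&x\le0,\\[3pt]
\exp\big(-\frac{|\log(1-q_*)|}{I_+}\int_x^\infty\tm_+^{1/2}\big),&x\ge0.\end{cases}
\]
The invariant densities of every minimizing sequence of drifts converge to $f_*$ in $L^1$.
\end{theorem}

\head{Remark 1.} By \eqref{root}, condition \eqref{bal} says exactly that $q_*=p$, and then \eqref{value} is the formula of \cite[Theorem 2]{P}. In general, \eqref{root} gives
\[
\frac{f_*(0^+)}{f_*(0^-)}=\Big(\frac{p(1-q_*)}{(1-p)q_*}\Big)^{1/2}.
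\]
So $f_*$ jumps at the origin if and only if \eqref{bal} fails, and no admissible drift can produce such a jump. If $\mu$ has a piecewise continuous, locally bounded density on $(A_-,A_+)$, the optimal searcher has drift $\frac D2f_*'/f_*$ away from the origin. At the origin it behaves like skew Brownian motion \cite{L}, with bias $f_*(0^+)/(f_*(0^+)+f_*(0^-))$ to the right.

\head{Remark 2.} For asymmetric targets, a formal variational calculation in \cite[Appendix A]{KBG} leads to a three-parameter family of potentials, one parameter being a jump at the origin. The potential of $f_*$ belongs to this family. The parameters are optimized there only for symmetric $\mu$, and global minimality is not proved. For another hitting time problem with a skew optimizer, see \cite[Section 11.11]{L}.

\medskip
Now let $d\ge2$ and let $\mu$ be a probability measure on $\R^d$. The searcher $X$ has generator $L=\frac D2\Delta+b\cdot\nabla$. It finds the target at the time $\tau_{a;\ep}$ when it first enters the closed ball $B(a,\ep)$. Put
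\[
J_\ep(b)=\int_{\R^d}(E_0^{(b)}\tau_{a;\ep})\,\mu(da).
\]
It is argued in \cite{P} that fast rotation trivializes the problem in the plane, and suggested that higher dimensions may be different. They are not.

\begin{proposition}\label{P1}
Let $d\ge2$ and $\ep>0$, and let $\mu$ have compact support. Then the infimum of $J_\ep(b)$ over smooth, positive recurrent drifts is $0$.
\end{proposition}

We therefore turn to radial drifts, as proposed in \cite{P}. Let $\mathcal D_{\rm rad}$ consist of the drifts $b=\frac D2\nabla\log f$, where $f$ is a radial probability density on $\R^d$ with $\log f$ locally Lipschitz. These are the locally bounded radial drifts that are positive recurrent. We call such an $f$ admissible, and write $J_\ep(f)$ for $J_\ep(b)$. Define
\[
V_\ep=\inf_{b\in\mathcal D_{\rm rad}}J_\ep(b).
\]
Let $\omega$ be the area of the unit sphere, and let $g$ be the density of the absolutely continuous part of the law of $|a|$. Put
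\begin{gather*}
m(x)=\frac{g(|x|)}{\omega|x|^{d-1}},\qquad S=\int_{\R^d}m^{1/2}dx,\\
c_\ep=\frac{2\pi}{|\log\ep|}\quad(d=2),\qquad c_\ep=(d-2)\,\omega\,\ep^{d-2}\quad(d\ge3).
\end{gather*}

\begin{theorem}\label{T2}
Let $d\ge2$ and let $\mu$ be any probability measure on $\R^d$.

\noindent i. Either $V_\ep=\infty$ for all $\ep>0$, or $V_\ep<\infty$ for all $\ep>0$.

\noindent ii. In the second case $S<\infty$ and
\[
\lim_{\ep\to0}c_\ep V_\ep=\frac2DS^2=\frac{2\omega}D\Big(\int_0^\infty r^{\frac{d-1}2}g^{1/2}(r)\,dr\Big)^2.
\]

\noindent iii. Suppose in addition that $S>0$, and let $f_\ep$ be admissible densities with $J_\ep(f_\ep)/V_\ep\to1$. Then $f_\ep\,dx$ converges weakly to $S^{-1}m^{1/2}dx$.
\end{theorem}

The next result concerns the alternative in part (i). It decides the alternative completely when $d\ge4$. Let $\nu_j=\mu(\{j-1\le|a|<j\})$.

\begin{theorem}\label{T3}
\noindent i. If $V_\ep<\infty$, then $\sum_{j\ge1}j^{(d-1)/2}\nu_j^{1/2}<\infty$.

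\noindent ii. For $d\ge4$ the converse holds.

\noindent iii. For all $d\ge2$, if $\int|a|^{d+\delta}\mu(da)<\infty$ for some $\delta>0$, then $V_\ep<\infty$.
\end{theorem}

\head{Remark 3.} If $g$ is smooth and positive, the limiting density in Theorem \ref{T2} corresponds to the radial drift
\begin{equation}\label{raddrift}
\frac D4\Big(\frac{g'(r)}{g(r)}-\frac{d-1}r\Big).
\end{equation}
For a fixed law of $|a|$, each added dimension thus contributes an inward drift $D/4r$. This confirms a prediction of \cite{P} in the small target limit. The convergence we prove is that of the invariant measures, not of the drifts themselves.

\head{Remark 4.} For a \emph{fixed} regular diffusion, it is a familiar principle of narrow escape theory that the mean time to hit a small target is inversely proportional to its capacity times the equilibrium density there; see \cite{SS,NTT,TL}. The square root rule is also familiar for search by independent trials \cite{Sn,KBG}. Together these suggest the formula in Theorem \ref{T2}. The main difficulty is that the drifts competing in $V_\ep$ depend on $\ep$ and obey no bounds. They may create thin barriers, oscillate on the scale of the target, or sweep the searcher outward. Our lower bound shows that none of this helps to leading order.

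\medskip
We leave two questions open.

\noindent\textbf{Open Problem 1.} Find an explicit criterion for $V_\ep<\infty$ when $d=2,3$.

\noindent\textbf{Open Problem 2.} Describe the best radial drift for a fixed $\ep$.

\medskip
We close the introduction with an outline of the method. Theorem \ref{T1} comes from completing a square, once $J$ is expressed through the hazard rates of the invariant measure. For $d\ge2$ there is no formula for the hitting time, and the two propositions below take its place. Changing $D$ with $f$ fixed only rescales time, so \emph{in these propositions, and in all proofs for $d\ge2$, we take $D=2$}.

We regard radial functions also as functions of $r=|x|$. For an admissible $f$, put
\begin{gather*}
\rho(r)=\omega r^{d-1}f(r),\qquad F(r)=\int_0^r\rho,\qquad t(r)=\int_0^r\frac F\rho,\\
\En_f(\psi)=\int|\nabla\psi|^2f\,dx,\qquad\langle\psi\rangle_f=\frac1{F(1)}\int_{B(0,1)}\psi f\,dx .
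\end{gather*}
The process $|X|$ has generator $\frac1\rho\frac d{dr}(\rho\frac d{dr})$. For $r<s$, its mean passage time from $r$ to $s$ is $t(s)-t(r)$, and from $s$ to $r$ it is $\int_r^s(1-F)/\rho$. By rotation invariance, $E_0\tau_{a;\ep}$ depends on $a$ only through $|a|$.

Let $W_f(a,\ep)$ be the supremum of $\langle\psi\rangle_f^2$ over bounded Lipschitz $\psi$ that vanish on $B(a,\ep)$ and have $\En_f(\psi)\le1$. This is an effective resistance. Estimating hitting times by such quantities is a standard device for reversible diffusions; see, for example, \cite{BEGK}.

\begin{proposition}\label{P2}
Let $f$ be admissible and $r=|a|$.

\noindent i. $E_0\tau_{a;\ep}\le W_f(a,\ep)+2t(1)/F(1)$. If $r>1+\ep$, then also $E_0\tau_{a;\ep}\ge F(1)W_f(a,\ep)$.

\noindent ii. Let $2\ep<\eta<r$, and let $\phi$ be Lipschitz, equal to $0$ on $B(a,\ep)$ and to $1$ off $B(a,\eta/2)$. Then
\[
E_0\tau_{a;\ep}\ge\frac1{\En_f(\phi)}-\int_{r-\eta}^{r+\eta}\frac{ds}{\rho(s)}.
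\]
\end{proposition}

The error term in (ii) can be controlled unless $F(r)$ is extremely small, as happens under a strong outward drift. The next proposition shows that this is costly: the searcher may overshoot the target and must then come back.

\begin{proposition}\label{P3}
Let $f$ be admissible, let $r=|a|\ge r_0\ge4\ep$, and put $\gamma=\gamma(r)=t(r+2\ep)-t(r-\ep)$. Then, with $C$ depending only on $d$ and $r_0$,
\[
E_0\tau_{a;\ep}\ge\frac{\ep^2\exp(-C\ep^{(d-3)^+}\gamma)}{C(1+\gamma)}\cdot\frac{1-F(r+2\ep)}{F(r+2\ep)}.
\]
\end{proposition}

Section \ref{sEx} contains examples. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in sections \ref{sT1}, \ref{sT2} and \ref{sT3}. Proposition \ref{P1} is proved in section \ref{sP1}, and Propositions \ref{P2} and \ref{P3} in section \ref{sP2}.

\section{Some examples of Theorems \ref{T1} and \ref{T2}}\label{sEx}

\head{I.} \emph{An unbalanced two-point distribution:} $\mu=\frac45\delta_{-1}+\frac15\delta_2$.

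Here $pI_+^2=(1-p)I_-^2=\frac45$, so $q_*=\frac12$ and $\inf J=\frac{16}{5D\log2}$. The optimal searcher has drift $-\frac D2\log2$ on $(-1,0)$ and $\frac D4\log2$ on $(0,2)$. At the origin it is skew with bias $\frac13$ to the right.

\head{II.} \emph{A nearly one-sided distribution:} $\mu=\frac12\delta_{-\alpha}+\frac12\delta_1$, with $\alpha\to0$.

We have $\inf J\sim(2D|\log\alpha|)^{-1}$. For the upper bound, take $1-q=\alpha^2\log^2\alpha$ in \eqref{value}. For the lower bound, keep the first term if $1-q\le\alpha^2$ and the second term otherwise. The upper bound in \cite[Theorem 3]{P} tends to a positive constant, so it can exceed the true value by an arbitrarily large factor.

\head{III.} \emph{Gaussian distribution in $\R^d$:} $\mu=N(0,\sigma^2\mathrm{Id})$.

Here $V_\ep\sim\frac2{Dc_\ep}(8\pi\sigma^2)^{d/2}$, and the limiting invariant measure is $N(0,2\sigma^2\mathrm{Id})$.

\head{IV.} \emph{Exponentially distributed distance in $\R^d$:} $g(r)=e^{-r}$.

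Here $V_\ep\sim\frac{2^{d+2}\omega}{Dc_\ep}\Gamma(\frac{d+1}2)^2$, and \eqref{raddrift} equals $-\frac D4(1+\frac{d-1}r)$.

\section{Proof of Theorem \ref{T1}}\label{sT1}

Let $f\in\mathcal F_\mu$ have distribution function $F$. The classical formula for mean hitting times (see \cite[Chapter 4]{IM}, or \cite[Proposition 2]{P} for admissible drifts) reads
\[
E_0T_a=\frac2D\int_0^a\frac Ff\quad(a>0),\qquad E_0T_a=\frac2D\int_a^0\frac{1-F}f\quad(a<0).
\]
Put $h=f/(1-F)$ on $(A_-,0)$ and $h=f/F$ on $(0,A_+)$, and write $\int_-$ and $\int_+$ for integrals over these two intervals. Tonelli's theorem gives
\begin{equation}\label{Jh}
\frac D2J(f)=(1-p)\int_-\frac{\tm_-}h+p\int_+\frac{\tm_+}h .
\end{equation}
Let $q=1-F(0)\in(0,1)$. Since $h$ is a logarithmic derivative on each side,
\[
\ell_-:=\int_-h=|\log q|,\qquad\ell_+:=\int_+h=|\log(1-q)|.
\]

\pf{Proof of part (i).} By the Cauchy--Schwarz inequality, $I_\pm^2\le\ell_\pm\int_\pm\tm_\pm/h$. As $\ell_\pm<\infty$, \eqref{Jh} is infinite if either of $I_\pm$ is. \hfill$\square$

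\pf{Proof of part (ii).} Let $\Phi(q)$ be the expression in parentheses in \eqref{value}, and let
\[
e_\pm=\int_\pm\frac1h\Big(\tm_\pm^{1/2}-\frac{I_\pm}{\ell_\pm}h\Big)^2 .
\]
Expanding the squares turns \eqref{Jh} into
\begin{equation}\label{square}
\frac D2J(f)=\Phi(q)+(1-p)e_-+p\,e_+ .
\end{equation}
Let $\kappa(q)$ be the left side of \eqref{root}. Then $\Phi'(q)$ has the sign of $(1-p)I_-^2\kappa(q)-pI_+^2$. Using $|\log x|\le(1-x)/x$ on $(0,1)$, we get
\[
q(1-q)(\log\kappa)'(q)=-1+\frac{2q}{|\log(1-q)|}+\frac{2(1-q)}{|\log q|}\ge1 .
\]
So $\kappa$ increases strictly from $0$ to $\infty$. Hence \eqref{root} has a unique root $q_*$, and $\Phi$ decreases strictly before $q_*$ and increases strictly after it. For $f=f_*$ we have $q=q_*$ and $e_\pm=0$. This proves the second equality in \eqref{value}.

It remains to approach $J(f_*)$ by admissible drifts. Extend $f_*$ by zero to $\R$. On each half-line, $f_*$ lies between two positive multiples of the bounded, monotone, integrable function $\tm_\pm^{1/2}$. Therefore $\int_\pm\tm_\pm/f_*<\infty$, and $x\mapsto\sup_{|y-x|\le2}f_*(y)$ is integrable.

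Let $f_n$ be the piecewise linear function with nodes $j/n$, $j\in\mathbb Z$, and values
\[
f_n(j/n)=\sup\{f_*(y):|y-j/n|\le1/n\}.
\]
Then $f_*(x)\le f_n(x)\le\sup_{|y-x|\le2/n}f_*(y)$. Since $f_*$ has only countably many discontinuities, dominated convergence gives $\delta_n:=\int(f_n-f_*)\to0$. At every point of the closure of $(A_-,A_+)$ the function $f_n$ is positive, because it is positive at the nearest node. Thus $b_n=\frac D2f_n'/f_n$ is piecewise continuous and bounded on bounded subsets of $(A_-,A_+)$, and $b_n\in\mathcal D_\mu$.

For $x>0$, the function $h_n$ associated with $b_n$ satisfies
\[
\frac1{h_n(x)}=\frac{\int_{A_-}^xf_n}{f_n(x)}\le\frac{F_*(x)+\delta_n}{f_*(x)}.
\]
For $x<0$ the same bound holds with $1-F_*$ in place of $F_*$. By \eqref{Jh}, $J(b_n)\le J(f_*)+O(\delta_n)$. \hfill$\square$

\pf{Proof of part (iii).} Consider any sequence in $\mathcal F_\mu$ along which $J$ tends to its minimum. By \eqref{square}, $q\to q_*$ and $e_\pm\to0$. The Cauchy--Schwarz inequality gives
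\[
\int_\pm\Big|\tm_\pm^{1/2}-\frac{I_\pm}{\ell_\pm}h\Big|\le(\ell_\pm e_\pm)^{1/2}\to0 .
\]
So $h$ converges in $L^1$ to the function associated with $f_*$. Now $f(x)=h(x)\exp(-\int_x^{A_+}h)$ for $x>0$, and $f(x)=h(x)\exp(-\int_{A_-}^xh)$ for $x<0$. Hence $f\to f_*$ in $L^1$. Applied to a constant sequence, this gives uniqueness. \hfill$\square$

\section{Proof of Theorem \ref{T2}}\label{sT2}

Averaging $\mu$ over rotations does not change $J_\ep$, so we take $\mu$ to be rotation invariant. Then $\mu=m\,dx+\mu_s$, where $\mu_s$ is carried by a rotation invariant Lebesgue null set $N$. We write $\psi_B$ for the Lebesgue mean of $\psi$ over a ball $B$.

\pf{Proof of part (i).} We begin with a local estimate, valid for every admissible $f$. Let $\ep\le\frac12$ and $0<s\le1$, and let $\psi$ be a test function for $W_f(a,\ep)$. We have $\int_\ep^1dr/(\omega r^{d-1})\le1/c_\ep$. So, by the Cauchy--Schwarz inequality, the mean of $\psi$ over any sphere about $a$ of radius at most $s$ is bounded in absolute value by $c_\ep^{-1/2}\|\nabla\psi\|_{L^2(B(a,s))}$. Hence
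\begin{equation}\label{mean}
|\psi_{B(a,s)}|\le\big(c_\ep\inf_{B(a,s)}f\big)^{-1/2}.
\end{equation}
The Poincar\'e inequality on $B(0,R+1)$ then gives
\begin{equation}\label{local}
W_f(a,\ep)^{1/2}\le\big(c_\ep\inf_{B(a,s)}f\big)^{-1/2}+C(f,R,s),\qquad|a|\le R.
\end{equation}
Use Proposition \ref{P2}(i), and let $\ep\to0$ and then $s\to0$. This yields
\begin{equation}\label{pointwise}
\limsup_{\ep\to0}c_\ep E_0\tau_{a;\ep}\le1/f(a).
\end{equation}

Now suppose that $J_{\ep_0}(f_0)<\infty$ for some $\ep_0>0$ and some admissible $f_0$. Let $u_0(a)$ be the corresponding mean hitting time, so that $u_0\in L^1(\mu)$. Let $f_1$ be the convolution of $f_0$ with the probability density proportional to $e^{-|x|}$. Then $f_1$ is admissible and $\log f_1$ is $1$-Lipschitz.

Let $f$ be any admissible density such that $\log f$ is Lipschitz and $f_1/f$ is bounded. We claim that for the searcher with density $f$,
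\begin{equation}\label{dom}
\frac1{f(a)}+c_\ep E_0\tau_{a;\ep}\le C(1+u_0(a)),\qquad a\in\R^d,\ \ep\le\tfrac12 .
\end{equation}
Here and in the proof of the claim, constants do not depend on $a$, $\ep$ or $\psi$. Taking $f=f_1$ in \eqref{dom} proves part (i), since $V_\ep$ is nonincreasing in $\ep$.

For $|a|\le\ep_0+2$, the claim follows from \eqref{local} and Proposition \ref{P2}(i). So let $|a|>\ep_0+2$. By the choice of $f$,
\begin{equation}\label{conv}
\int_{B(x,\ep_0+1)}f_0\le Cf(x),\qquad x\in\R^d.
\end{equation}
The function $\min(1,(|x-a|-\ep_0)^+)$ vanishes on $B(a,\ep_0)$ and equals $1$ on $B(0,1)$. By \eqref{conv}, its energy $\En_{f_0}$ is at most $Cf(a)$. With Proposition \ref{P2}(i), this gives
\begin{equation}\label{finv}
1/f(a)\le CW_{f_0}(a,\ep_0)\le C'u_0(a).
\end{equation}

Next let $\psi$ be a test function for $W_f(a,\ep)$, and put $\tilde\psi(x)=\psi_{B(x,1)}$. Then
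\[
|\nabla\tilde\psi(x)|^2\le C\int_{B(x,1)}|\nabla\psi|^2\le C'/f(x).
\]
The first inequality and \eqref{conv} give $\En_{f_0}(\tilde\psi)\le C$. The second inequality and \eqref{mean} give $\tilde\psi\le M:=C(c_\ep f(a))^{-1/2}$ on $B(a,\ep_0)$. Thus $(\tilde\psi-M)^+$ vanishes on that ball, and
\[
\langle\tilde\psi\rangle_{f_0}\le M+CW_{f_0}(a,\ep_0)^{1/2}.
\]
Both $\langle\tilde\psi\rangle_{f_0}$ and $\langle\psi\rangle_f$ are integrals of $\psi$ against fixed bounded probability densities on $B(0,2)$. By the Poincar\'e inequality they differ by at most $C$. Applying all this to $\pm\psi$, we get
\[
W_f(a,\ep)\le C\Big(1+\frac1{c_\ep f(a)}+W_{f_0}(a,\ep_0)\Big).
\]
Together with \eqref{finv} and Proposition \ref{P2}(i), this proves \eqref{dom}. \hfill$\square$

\pf{Proof of the upper bound in part (ii).} By \eqref{dom}, $\int d\mu/f_1<\infty$, and so $S^2\le\int m/f_1<\infty$. By \eqref{pointwise}, \eqref{dom} and Fatou's lemma, $\limsup c_\ep V_\ep\le\int d\mu/f$ for every $f$ as in the claim. We may take $f$ proportional to $\delta f_1+h$, where $\delta>0$ and $h\ge0$ is radial, Lipschitz and compactly supported. Thus
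\begin{equation}\label{upper}
\limsup_{\ep\to0}c_\ep V_\ep\le\Big(\delta+\int h\,dx\Big)\int\frac{d\mu}{\delta f_1+h}.
\end{equation}
Choose a sequence of such $h$ converging to $m^{1/2}1_{N^c}+\delta^{-1}1_N$, both in $L^1(dx+\mu_s)$ and almost everywhere for that measure. By dominated convergence, the right side of \eqref{upper} has a limit, which is at most $(S+\delta)^2$. Letting $\delta\to0$ gives $\limsup c_\ep V_\ep\le S^2$. \hfill$\square$

\pf{Proof of the lower bound in part (ii), and of part (iii).} Let $f=f_\ep$ be admissible densities such that $c_\ep J_\ep(f)$ stays bounded as $\ep\to0$. We will prove that for every bounded Lipschitz $\lambda\ge0$ on $\R^d$,
\begin{equation}\label{dual}
\liminf_{\ep\to0}\Big(c_\ep J_\ep(f)+\int\lambda^2f\,dx\Big)\ge2\int\lambda\,m^{1/2}dx .
\end{equation}
This suffices. Taking $J_\ep(f)\le V_\ep+1$ and $\lambda\equiv S$ completes (ii). For (iii), take $\lambda=S+\alpha\zeta$, with $\zeta$ bounded and Lipschitz and $\alpha>0$ small. Since $c_\ep J_\ep(f)\to S^2$, dividing \eqref{dual} by $\alpha$ and letting $\alpha\to0$ gives $\liminf\int\zeta f\ge S^{-1}\int\zeta m^{1/2}$. The same holds for $-\zeta$, and (iii) follows.

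In proving \eqref{dual} we may assume $\int g>0$. Fix $M>0$ and $0<r_0<r_1<r_2<r_3<r_4$ with $\int_{r_0}^{r_1}g>0$ and $\int_{r_4}^\infty g>0$. Set
\[
m_M=\min(m,M),\qquad\ell=|\log\ep|,\qquad\eta=\ell^{-3},\qquad u(|a|)=E_0\tau_{a;\ep}.
\]
Below, $\ep$ is small and constants are independent of $\ep$. We will use three times that, for nondecreasing $\varphi$ and $\alpha,\beta>0$,
\begin{equation}\label{tele}
\int_x^y\big(\varphi(r+\alpha)-\varphi(r-\beta)\big)dr\le(\alpha+\beta)\big(\varphi(y+\alpha)-\varphi(x-\beta)\big).
\end{equation}

\emph{Step 1: two a priori bounds.} We have $u(r)\ge t(r_4)$ for $r>r_4+\ep$, and therefore
\begin{equation}\label{tbound}
t(r_4)\le C/c_\ep .
\end{equation}
By \eqref{tele}, the function $\gamma$ of Proposition \ref{P3} satisfies $\int_{r_0}^{r_1}\gamma\le C\ep/c_\ep$. Hence
\[
\int_{r_0}^{r_1}\big(u(r)+\gamma(r)/\ep\big)\min(g(r),1)\,dr\le C/c_\ep ,
\]
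and some $r\in[r_0,r_1]$ has $u(r)+\gamma(r)/\ep\le C/c_\ep$. For this $r$ the quantity $\ep^{(d-3)^+}\gamma(r)$ is bounded. Since $1/c_\ep\le C\ep^{1-d}$, Proposition \ref{P3} gives $1/F(r+2\ep)\le C\ep^{-2d}$. Consequently
\begin{equation}\label{Fbound}
|\log F(r_2-\eta)|\le C\ell .
\end{equation}

\emph{Step 2: good targets.} Let $G$ be the set of $a$ with $r_2\le|a|\le r_3$ and $F(|a|+\eta)\le2F(|a|-\eta)$. Apply \eqref{tele} to $\log F$ and use \eqref{Fbound}. This shows that the rest of the annulus $r_2\le|a|\le r_3$ has volume $O(\eta\ell)=o(1)$.

Let $\phi$ be continuous, equal to $0$ on $B(0,\ep)$ and to $1$ off $B(0,\eta/2)$, and harmonic in between. Then
\[
\int|\nabla\phi|^2dx=\Big(\int_\ep^{\eta/2}\frac{dr}{\omega r^{d-1}}\Big)^{-1}=(1+o(1))\,c_\ep .
\]
For $a\in G$, put
\[
\theta(a)=\min\big(1,\ell^2F(|a|-\eta)\big),\qquad Z(a)=\frac{\En_f(\phi(\cdot-a))}{c_\ep\,\theta(a)}.
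\]

\emph{Step 3: the integral of $1/Z$.} With $r=|a|$, we have
\[
\theta(a)\int_{r-\eta}^{r+\eta}\frac1\rho\le\ell^2\big(t(r+\eta)-t(r-\eta)\big).
\]
Multiplying the inequality of Proposition \ref{P2}(ii) by $c_\ep\theta(a)\le c_\ep$, we obtain
\[
1/Z(a)\le c_\ep u(r)+c_\ep\ell^2\big(t(r+\eta)-t(r-\eta)\big).
\]
By \eqref{tele} and \eqref{tbound},
\begin{equation}\label{ZA}
\int_G\frac{m_M}Z\,da\le c_\ep J_\ep(f)+C\ell^2\eta=c_\ep J_\ep(f)+o(1).
\end{equation}

\emph{Step 4: the integral of $Z$.} If $a\in G$ and $|x-a|\le\eta$, then $F(|x|)\le2F(|a|-\eta)$. Hence
\[
\frac{\lambda^2(a)}{\theta(a)}\le\lambda^2(x)+C\eta+\frac C{\ell^2F(|x|)}.
\]
Also $\int_{|x|\ge r_2-\eta}f(x)F(|x|)^{-1}dx=|\log F(r_2-\eta)|\le C\ell$. Write $\En_f(\phi(\cdot-a))=\int|\nabla\phi(x-a)|^2f(x)dx$ and integrate first in $a$. This gives
\begin{equation}\label{ZB}
\int_G\lambda^2Z\,da\le(1+o(1))\Big(\int\lambda^2f\,dx+C\eta+\frac C\ell\Big)=\int\lambda^2f\,dx+o(1).
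\end{equation}

Finally, add \eqref{ZA} and \eqref{ZB}, and use $2\lambda m_M^{1/2}\le m_M/Z+\lambda^2Z$. By Step 2, the left side of \eqref{dual} is at least $2\int_{r_2\le|a|\le r_3}\lambda m_M^{1/2}da$. Let $M\to\infty$, and let $r_2$ and $r_3$ tend to the infimum and supremum of the support of $g\,dr$. This proves \eqref{dual}. \hfill$\square$

\section{Proof of Theorem \ref{T3}}\label{sT3}

\pf{Proof of part (i).} The density $f_1$ of section \ref{sT2} has a Lipschitz logarithm and satisfies $\int d\mu/f_1<\infty$. Hence $\sum\nu_j/f_1(j)$ and $\sum j^{d-1}f_1(j)$ both converge. Apply the Cauchy--Schwarz inequality. \hfill$\square$

\medskip
For the other two parts, by Proposition \ref{P2}(i) and Theorem \ref{T2}(i), it is enough to find one admissible $f$ and one $\ep$ such that $W_f(\cdot,\ep)$ has a $\mu$-integrable majorant. The function $W_f(\cdot,\ep)$ is locally bounded, by \eqref{local} and monotonicity in $\ep$. So only large $|a|$ matter.

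\pf{Proof of part (ii).} By the hypothesis, there is a piecewise linear admissible $f$ with
\[
f\ge c\big(j^{-(d-1)/2}\nu_j^{1/2}+j^{-d-1}\big)\quad\text{on }[j-1,j],\ j\ge1,
\]
for some $c>0$. Let $j-1\le|a|<j$, where $j\ge3$ and $\nu_j>0$. Let $\psi$ be a test function for $W_f(a,2)$, and let $\overline\psi(s)$ be its mean over the sphere $|x|=s$.

This sphere has dimension $n=d-1\ge3$. On it, the Sobolev--Poincar\'e inequality $\|\psi-\overline\psi(s)\|_{2n/(n-2)}\le C\|\nabla\psi\|_2$ holds with $C$ independent of $s$, by scaling. For $s\in[j-1,j]$, the function $\psi$ vanishes on a part of the sphere whose area is bounded below. So $\overline\psi(s)^2\le C\int_{|x|=s}|\nabla\psi|^2$ for almost every such $s$. Integrating, we find $s\in[j-1,j]$ with $\overline\psi(s)^2\le Cj^{(d-1)/2}\nu_j^{-1/2}$.

For $s'\in[1,2]$ we have $|\overline\psi(s)-\overline\psi(s')|^2\le\int_1^j1/\rho\le Cj^3$. By the Poincar\'e inequality, $\int_1^2\overline\psi$ and $\langle\psi\rangle_f$ differ by at most $C$. Hence
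\[
W_f(a,2)\le C\big(j^3+j^{(d-1)/2}\nu_j^{-1/2}\big).
\]
The right side is $\mu$-integrable, because $\sum j^3\nu_j\le(\sum j^{(d-1)/2}\nu_j^{1/2})^2$. \hfill$\square$

\pf{Proof of part (iii).} Take $f$ proportional to $(1+|x|)^{-d-\delta/2}$. Let $R=|a|+2$, and let $\psi$ be a test function for $W_f(a,1)$. Then $K:=\|\nabla\psi\|_{L^2(B(0,2R))}$ satisfies $K^2\le CR^{d+\delta/2}$.

Join $B(0,1)$ to $B(a,1)$ by a chain of $O(\log R)$ balls in $B(0,2R)$ with radii at least $1$, such that consecutive balls are nested and their radii differ by a factor of at most $2$. Since $d\ge2$, the Poincar\'e inequality shows that the means of $\psi$ over consecutive balls differ by at most $CK$. So do $\psi_{B(0,1)}$ and $\langle\psi\rangle_f$. Therefore $W_f(a,1)\le CR^{d+\delta/2}\log^2R$, which is $\mu$-integrable. \hfill$\square$

\section{Proof of Proposition \ref{P1}}\label{sP1}

Choose distinct nonzero points $a_1,\dots,a_n$ such that the balls $B(a_i,\ep/2)$ cover the support of $\mu$. Each possible target contains one of these balls. For $d\ge2$, compactly supported diffeomorphisms act transitively on $(n+1)$-tuples of distinct points. So there is a diffeomorphism $(s,z):\R^d\to\R\times\R^{d-1}$, equal to the identity off a compact set, that fixes $0$ and sends $a_i$ to $(i,0)$. Choose $\eta\in(0,1)$ so that
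\[
Q_i=\{|s-i|\le\eta,\ |z|\le\eta\}\subset B(a_i,\ep/2),\qquad1\le i\le n.
\]

Let $N,K\ge1$. Since the Jacobian of $(s,z)$ is invertible, the equations
\[
Ls=N(n+1-s),\qquad Lz=-Kz
\]
define a smooth drift $b$. Off a compact set it is an Ornstein--Uhlenbeck drift, so it is positive recurrent. There are constants $c,C_0>0$, independent of $N$ and $K$, with $c\le|\nabla s|^2\le C_0$ and $L|z|^2\le C_0-2K|z|^2$. Also,
\[
L\varphi(s)=|\nabla s|^2\varphi''(s)+N(n+1-s)\varphi'(s).
\]

Choose $\Lambda$ with $c\Lambda\ge2N(n+1)+2$. Let $\varphi_i\ge0$ be a $C^2$ function with
\[
\varphi_i(s)=2(i-s)/N\quad(s\le i-\eta),\qquad\varphi_i'(s)=1+e^{\Lambda(n+3-s)}\quad(s\ge i+\eta).
\]
Considering separately $s\le i-\eta$, $i+\eta\le s\le n+3$ and $s\ge n+3$, we find that $L\varphi_i(s)\le-2$ when $|s-i|\ge\eta$. When $|s-i|\le\eta$, $L\varphi_i(s)$ has a bound independent of $K$. For $K$ large, the nonnegative function $U_i=\varphi_i(s)+|z|^2/C_0$ therefore satisfies $LU_i\le-1$ off $Q_i$. By It\^o's formula, the mean time to reach $Q_i$ from $0$ is at most $U_i(0)\le2n/N$. Since $N$ is arbitrary, the proof is complete. \hfill$\square$

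\section{Proofs of Propositions \ref{P2} and \ref{P3}}\label{sP2}

Write $\tau=\tau_{a;\ep}$ and $B=B(a,\ep)$, and let $\sigma_s$ be the hitting time of the sphere $|x|=s$. Under $P_0$, the point $X(\sigma_s)$ is uniformly distributed on that sphere.

\pf{Proof of Proposition \ref{P2}.} Let $k\ge0$ be bounded, radial and compactly supported, with $\int kf=1$. Put $U=\int(E_x\tau)kf\,dx$. By the strong Markov property at the times $\sigma_s$,
\begin{equation}\label{SM}
\begin{aligned}
&E_0\tau\le t(1)+U&&\text{if }\operatorname{supp}k\subset B(0,1),\\
&E_0\tau\ge U&&\text{if }\operatorname{supp}k\subset\{|x|<r-\ep\}.
\end{aligned}
\end{equation}
For large $R$, let $v=v_R\ge0$ solve $Lv=-k$ in $\Omega=\{|x|<R\}\setminus B$ with zero boundary values, and extend it by zero. The solution belongs to $W^{2,p}(\Omega)$ for all $p<\infty$ \cite[Theorem 9.15]{GT}, and hence to $C^1(\overline\Omega)$. Let $\overline v(s)$ be its mean over $|x|=s$. We need three facts about $v$.

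First, It\^o's formula for $W^{2,p}$ functions identifies the solution for the right side $-1$ as $E_x(\tau\wedge\sigma_R)$. Since $L=f^{-1}\nabla\cdot f\nabla$ is symmetric,
\begin{equation}\label{fact1}
\int_0^\infty\overline v\rho\,ds=\int E_x(\tau\wedge\sigma_R)\,kf\,dx\longrightarrow U\qquad(R\to\infty).
\end{equation}

Second, $Q_R:=\int vkf=\En_f(v)$ is the maximum of $(\int\psi kf)^2$ over Lipschitz $\psi$ that vanish off $\Omega$ and have $\En_f(\psi)\le1$. Since $f$ is integrable, cutting off a bounded $\psi$ between radii $R-1$ and $R$ increases its energy by at most $o(1)$. Therefore
\begin{equation}\label{fact2}
Q_R\to Q:=\sup\Big\{\Big(\int\psi kf\Big)^2:\ \psi\text{ bounded Lipschitz},\ \psi|_B=0,\ \En_f(\psi)\le1\Big\}.
\end{equation}

Third, the divergence theorem on $B(0,s)\setminus B$ gives, for almost every $s<R$,
\begin{equation}\label{fact3}
\rho(s)\overline v'(s)=H(s)-K(s),
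\end{equation}
where
\[
K(s)=\int_{B(0,s)}kf,\qquad H(s)=\int_{B\cap B(0,s)}kf+\int_{\partial B\cap B(0,s)}f\,|\partial_nv| .
\]
The function $H$ is nonnegative and nondecreasing. It vanishes for $s<r-\ep$ and is constant for $s>r+\ep$. The radial derivative of $v$ is nonpositive on $|x|=R$, so $H\le H(R)\le K(R)=1$. In particular $|\overline v'|\le1/\rho$.

For part (i), take $k=1_{B(0,1)}/F(1)$, so that $Q=W_f(a,\ep)$. For $s<1$ we have $\overline v(1)\le\overline v(s)+\int_s^11/\rho$. Averaging with the weight $\rho(s)/F(1)$ gives $\overline v(1)\le Q_R+t(1)/F(1)$. By \eqref{fact3}, $\overline v$ is nonincreasing on $[1,R]$. Hence
\[
F(1)Q_R\le\int_0^\infty\overline v\rho\,ds\le F(1)Q_R+(1-F(1))\overline v(1)\le Q_R+\frac{t(1)}{F(1)}.
\]
Part (i) now follows from \eqref{SM}, \eqref{fact1} and \eqref{fact2}.

For part (ii), take $k$ supported in $r-\eta\le|x|\le r-\eta/2$. There $\phi=1$, so $Q\ge1/\En_f(\phi)$. By \eqref{fact3}, $\overline v$ is constant on $[0,r-\eta]$ and nonincreasing on $[0,r-\ep]$. Thus $\overline v(0)\ge Q_R$, and
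\[
\overline v(s)\ge Q_R-\int_{r-\eta}^{r+\eta}\frac1\rho,\qquad0\le s\le r+\eta .
\]
On $[r+\eta,R]$ the product $\rho\overline v'$ is constant, and $\overline v(R)=0$. So on that interval
\[
\overline v(s)=\overline v(r+\eta)\,\frac{\int_s^R1/\rho}{\int_{r+\eta}^R1/\rho}.
\]
The quotient tends to $1$ as $R\to\infty$, because $\int^\infty\rho<\infty$ forces $\int^\infty1/\rho=\infty$. Therefore $\liminf_R\overline v(s)\ge Q-\int_{r-\eta}^{r+\eta}1/\rho$ for every $s$. Fatou's lemma, \eqref{fact1} and \eqref{SM} complete the proof. \hfill$\square$

\pf{Proof of Proposition \ref{P3}.} By the strong Markov property, it suffices to bound $E\tau$ from below when $X$ starts uniformly on the sphere of radius $r-\ep$. Let $T=\sigma_{r+2\ep}$, so that $ET=\gamma$, and let $A=\{T<\sigma_{r/2}\}$. Then $P(A)=R_1/(R_1+R_2)$, where
\[
R_1=\int_{r/2}^{r-\ep}\frac1\rho\ge\frac{(r/4)^2}{F(r-\ep)},\qquad R_2=\int_{r-\ep}^{r+2\ep}\frac1\rho\le\frac\gamma{F(r-\ep)}.
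\]
The first bound is the Cauchy--Schwarz inequality. Thus $P(A)\ge(1+16\gamma/r_0^2)^{-1}$.

From radius $r/2$, the mean time to reach radius $r+2\ep$ is at least $\gamma$. So $E(T;A^c)\ge\gamma P(A^c)$, and hence $E(T;A)\le\gamma P(A)$. By Markov's inequality, the event $A'=A\cap\{T\le2\gamma\}$ has probability at least $P(A)/2$.

We use the skew product representation
\[
X(s)=|X(s)|\,\Theta\Big(\int_0^s|X|^{-2}\Big).
\]
Here $\Theta$ is a stationary diffusion on the unit sphere, generated by the spherical Laplacian and independent of $|X|$. For Brownian motion this is classical \cite[Chapter 7]{IM}. It persists under a radial drift, whose Girsanov density depends only on $|X|$. The event $A'$ depends only on $|X|$, and on it $\int_0^T|X|^{-2}\le s_0:=8\gamma/r_0^2$.

Put $\alpha=2\ep/r_0$ if $d\ge3$, and $\alpha=\frac12$ if $d=2$. The target lies in the cone over the spherical cap $\Gamma$ of angular radius $\alpha$ about $a/|a|$. Let $\psi=\min(1,\operatorname{dist}(\cdot,\Gamma)/\alpha)$ on the sphere. For the uniform probability measure, $\|\psi\|_2^2\ge\frac12$ and $\|\nabla\psi\|_2^2\le C\alpha^{d-3}\le C'\ep^{(d-3)^+}$. Let $P^\Gamma_s$ be the semigroup of $\Theta$ killed on $\Gamma$. The spectral theorem and Jensen's inequality give
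\[
P(\Theta\text{ avoids }\Gamma\text{ on }[0,s_0])\ge(\psi,P_{s_0}^\Gamma\psi)\ge\|\psi\|_2^2\exp\Big(-s_0\frac{\|\nabla\psi\|_2^2}{\|\psi\|_2^2}\Big).
\]
By independence,
\[
P(\tau>T)\ge\frac{\exp(-C\ep^{(d-3)^+}\gamma)}{C(1+\gamma)}.
\]

On the event $\{\tau>T\}$, the searcher must still return from radius $r+2\ep$ to radius $r+\ep$. By the Cauchy--Schwarz inequality, this takes mean time
\[
\int_{r+\ep}^{r+2\ep}\frac{1-F}\rho\ge\ep^2\,\frac{1-F(r+2\ep)}{F(r+2\ep)}.
\]
The strong Markov property at $T$ and the last two displays prove the proposition. \hfill$\square$

\end{document}
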